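# The structure of uncountable tame matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every tame matroid has a tree-decomposition of countable adhesion in which each node is finitary or cofinitary. These decompositions characterise the matroids among all tame systems satisfying the orthogonality axioms. It follows that, for tame matroids of any cardinality, the maximality axiom (IM) can be replaced by the existence of a single base.

## 1 Introduction

The axioms of Bruhn, Diestel, Kriesell, Pendavingh and Wollan [8] admit far more infinite matroids than the finitary ones and their duals. Much of the subsequent theory concerns the *tame* matroids, in which each circuit meets each cocircuit finitely. A recurring aim has been to understand how these are assembled from simpler pieces.

Aigner-Horev, Diestel and Postle [1] decomposed every connected matroid along its 2-separations, and Bowler, Carmesin and Postle [7] showed how to put the pieces back together. These results do not describe the 3-connected pieces. More is known for graphic matroids. Bowler, Carmesin and Christian [6] proved that circuits of 3-connected graphic matroids are countable. Carmesin [9], building on [4], obtained the topological-cycle matroid of an arbitrary graph from a tree of finitary matroids.

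We prove a decomposition theorem for all tame matroids, with no assumption on connectivity or representability. A set $K$ of elements of $M$ has *countable order* if each side of the separation $(K,E\setminus K)$ looks countable from the other. Precisely, for each $L\in\{K,E\setminus K\}$ there must be a minor $M'$ of $M$, on $L$ together with countably many further elements, such that $M'|L=M|L$ and $M'.L=M.L$.

In our tree-decompositions, each element of $E$ forms the part at its own leaf of a tree $T$, and all other parts are empty. The *branches* at a node $t$ are the subsets of $E$ given by the components of $T-t$. The decomposition has *countable adhesion* if all branches have countable order. A node is *finitary* if every circuit meets only finitely many of its branches, and *cofinitary* if every cocircuit does.

**Theorem 1.1.** *Every tame matroid has a tree-decomposition of countable adhesion in which every node is finitary or cofinitary.*

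For example, the double rays of the $\aleph_1$-regular tree are the circuits of a tame matroid that is neither finitary nor cofinitary. The tree itself yields a decomposition with finitary nodes. Duals and 2-sums give examples in which the two kinds of node are interleaved.

For countable matroids Theorem 1.1 is trivial. It says that uncountability enters a tame matroid only in a finitary or a cofinitary way. For highly connected matroids it gives a dichotomy.

**Corollary 1.2.** *Let $M$ be a tame matroid in which no separation of countable order has two uncountable sides. Then $E$ has a partition into countable sets such that either every circuit or every cocircuit meets only finitely many of them.*

Our second result concerns the axioms. A *tame system* on $E$ is a pair $\mathcal C,\mathcal D\subseteq\mathcal P(E)$ satisfying the following.

- **(O1)** No $C\in\mathcal C$ meets any $D\in\mathcal D$ in exactly one element.
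- **(O2)** Whenever $E=P\,\dot\cup\,Q\,\dot\cup\,\{e\}$, there is $C\in\mathcal C$ with $e\in C\subseteq P+e$ or $D\in\mathcal D$ with $e\in D\subseteq Q+e$.
- **(T)** Every $C\in\mathcal C$ meets every $D\in\mathcal D$ finitely.

Bowler and Carmesin [3] proved that countable tame systems are matroids. On uncountable ground sets one has had to verify the axiom (IM) as well, which demands a base in every minor; see [7, 9]. Whether this is necessary is part of Problem 1.1 in [2]. We show that one base suffices.

**Theorem 1.3.** *For a tame system $M$ on a set of any cardinality, the following are equivalent.*

1. *$M$ is a matroid.*
2. *$M$ has a base.*
3. *$M$ has a tree-decomposition of countable adhesion in which every node is finitary or cofinitary.*

This includes Theorem 1.1. The next corollary follows because either hypothesis supplies a base.

**Corollary 1.4.** *A tame system $M$ is a matroid if it has a countable spanning set, or if $M|X$ and $M/X$ are matroids for some $X$.*

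We do not decide whether every tame system has a base. Theorem 1.3 reduces the tame case of the problem in [2] to that question.

Section 2 collects the basic notions. In Section 3 we show that a circuit and a cocircuit can interact only with finite rank. In Section 4 we use this to split a system along a cocircuit. Section 5 contains the proof of Theorem 1.3, and Section 6 shows that Theorem 1.1 fails without tameness.

## 2 Preliminaries

### 2.1 Tame systems

The ideas in this subsection come from [3]. Let $M=(\mathcal C,\mathcal D)$ be a tame system. Its *circuits* and *cocircuits* are the minimal nonempty members of $\mathcal C$ and $\mathcal D$, and its dual is $M^*=(\mathcal D,\mathcal C)$.

Let $e\in C\in\mathcal C$. By (T) and Zorn's Lemma, there is a minimal set $o$ with $e\in o\subseteq C$ that meets no member of $\mathcal D$ exactly once. By (O2) we have $o\in\mathcal C$, and for each $f\in o-e$ some $D\in\mathcal D$ has $o\cap D=\{e,f\}$. Hence $o$ is a circuit. We may therefore discard all members of $\mathcal C$ and $\mathcal D$ other than circuits and cocircuits. The argument also shows that any two elements of a circuit form its intersection with some cocircuit.

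A *scrawl* is a union of circuits, or equivalently a set meeting no cocircuit exactly once. *Coscrawls* are defined dually. We put $e\in\operatorname{cl}(P)$ if $e\in P$ or some circuit through $e$ lies in $P+e$. Equivalently, no cocircuit through $e$ avoids $P$. This is a closure operator with the exchange property, so the usual finite exchange arguments apply. A set is *independent* if it includes no circuit. It is *coindependent* if it includes no cocircuit, that is, if its complement spans. A *base* is an independent spanning set.

The *minor* $M/P\backslash Q$ is generated by the sets $o\setminus P$ for circuits $o$ avoiding $Q$, and the sets $b\setminus Q$ for cocircuits $b$ avoiding $P$. It is again a tame system. By the hybrid axiomatisation in [7, Section 2.2], a tame system satisfying (IM) is a matroid. Thus *$M$ is a matroid if and only if all its minors have bases*.

A *partial base* is a pair $(I,J)$ of disjoint sets with $I$ independent and $J$ coindependent.

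**Lemma 2.1** ([3]). *Every countable tame system has a base.*

*Proof.* Extend a partial base $(I,J)$ by treating the elements in turn. If the current element $e$ is in neither set, add it to $I$ if $e\notin\operatorname{cl}(I)$, and to $J$ otherwise. If now $e\in J$, take a circuit $o$ through $e$ in $M/I\backslash(J-e)$ and add $o-e$ to $I$. If $e\in I$, do the dual. The union of the sets $I$ is a base. ∎

Disjoint sets $X,Y$ are *skew* if no circuit in $X\cup Y$ meets both. Equivalently, $(M/Y)|X=M|X$. Skewness survives deletions, and contractions of elements of $X\cup Y$. It also survives enlarging $X$ and $Y$ to disjoint subsets of their respective closures. A *separator* is a set skew to its complement. This notion is self-dual.

### 2.2 Fundamental graphs

Let $B$ be a base of $M$, and put $B^*=E\setminus B$. We call the elements of $B$ *rows* and those of $B^*$ *columns*. Each column $e$ has a unique circuit $o_e\subseteq B+e$, and each row $f$ has a unique cocircuit $b_f\subseteq B^*+f$. By (O1), $f\in o_e$ if and only if $e\in b_f$. In that case $e$ and $f$ are adjacent in the *fundamental graph* $\Gamma$, and $B-f+e$ is a base.

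For $S\subseteq B^*$ and $R\subseteq B$, let $r(S,R)\in\mathbb N\cup\{\infty\}$ be the supremum of $|S'|$ over all finite $S'\subseteq S$ and $R'\subseteq R$ for which $(B\setminus R')\cup S'$ is a base. By finite exchange, this is the rank of $S$ in $M/(B\setminus R)$. It is also the rank of $R$ in $M^*/(B^*\setminus S)$. Here rank means the supremum of the sizes of finite independent subsets.

So $r$ is monotone and subadditive in each argument. We shall also use the following facts and their duals.

- **(R1)** If $R_0\subseteq R$ and $r(S,R_0)=r(S,R)<\infty$, then $R_0$ spans $R$ in $M^*/(B^*\setminus S)$. Hence $r(S',R_0)=r(S',R)$ for every $S'\subseteq S$. In particular, a column in $S$ with a neighbour in $R$ has one in $R_0$.
- **(R2)** If each column $e_i$ is adjacent to the row $g_i$ but to no $g_j$ with $j>i$, then $r(\{e_1,\dots,e_n\},\{g_1,\dots,g_n\})=n$.

For (R2), exchange the pairs in decreasing order of $i$.

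## 3 The rank between a circuit and a cocircuit

The lemmas of this section exclude a matroidal form of the dominated ladder, which is the obstruction found in [9].

**Lemma 3.1.** *Let $B$ be a base of a tame system. Let $o$ be a scrawl meeting every cocircuit finitely, and let $b$ be a coscrawl meeting every circuit finitely. If $o\setminus B$ and $b\cap B$ are finite, then so is $r(b\setminus B,o\cap B)$.*

*Proof.* Put $X=b\setminus B$ and $R=o\cap B$, and suppose that $r(X,R)=\infty$. By subadditivity, there is an ultrafilter $\mathcal U$ on $R$ with $r(X,R')=\infty$ for all $R'\in\mathcal U$. Likewise there is an ultrafilter $\mathcal V$ on $X$ with
$$r(X',R')=\infty\qquad\text{for all }X'\in\mathcal V,\ R'\in\mathcal U.$$
Both are non-principal, and the situation is self-dual.

Call a base *nearby* if it differs finitely from $B$. The fundamental graph of a nearby base $B'$ has an edge between $X'\setminus B'$ and $R'\cap B'$ whenever $X'\in\mathcal V$ and $R'\in\mathcal U$. Otherwise $B\setminus R'$ together with a finite set would span $X'$.

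With respect to $B'$, call a column *heavy* if its neighbours in $R$ form a set in $\mathcal U$, and *light* otherwise. Define heavy and light rows dually. Every row in $R$ has a neighbour in the finite set $o\setminus B'$, so there is always a heavy column.

**Claim 1.** *There is no sequence of nearby bases $B_{n+1}=B_n-g_n+x_n$, with $g_n\in R$ and $x_n\in X$, such that one fixed element $e$ is adjacent to $g_n$ with respect to $B_n$ for every $n$.*

Suppose there is one. Let $P$ arise from $B_0$ by removing all $g_n$ and adding all $x_n$. A cocircuit avoiding $P$ would contain only finitely many $g_n$, so it would avoid some base $B_n$. Hence $P$ spans, and there is a circuit through $e$ in $P+e$. This circuit contains only finitely many $x_n$, so it lies in $B_n-g_n+e$ for some $n$. This contradicts the adjacency of $e$ and $g_n$.

**Claim 2.** *For every nearby base, the heavy columns in $X$ form a set in $\mathcal V$. Dually, the heavy rows in $R$ form a set in $\mathcal U$.*

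Suppose that $X'\in\mathcal V$ consists of light columns, and let $e$ be a heavy column. Some $x\in X'$ has a neighbour $g\in R$ that is adjacent to $e$. Exchange $g$ for $x$. The rows not adjacent to $x$ keep their fundamental cocircuits. Since $x$ is light, $e$ stays heavy and the columns in $X'-x$ stay light. Repeating this step contradicts Claim 1.

Finally, let $e$ be heavy for a nearby base $B_n$. By Claim 2 it has a heavy neighbour $g_n\in R$. Put $B'=B_n-g_n+e$. By Claim 2 again, some $x_n\in X-e$ is adjacent to $g_n$ with respect to $B_n$ and is heavy for $B'$. Put $B_{n+1}=B_n-g_n+x_n$.

The set $B_{n+1}+e=B'+x_n$ includes only one circuit. As $x_n$ is heavy for $B'$, it follows that $e$ is heavy for $B_{n+1}$. Repeating this step also contradicts Claim 1. ∎

In particular, for every row $f$ and every column $e$,
$$r(b_f-f,\;o_e-e)<\infty. \tag{1}$$

**Lemma 3.2.** *Let $o$ be a circuit and $b$ a cocircuit of a tame system $M$, and let $P$ be a set meeting $b$ finitely. If $X\subseteq b\setminus P$ is independent in $M/P$ and is spanned by $P\cup o$, then $X$ is finite.*

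*Proof.* Otherwise we may take $X$ countably infinite and disjoint from $o$. For $x\in X$, choose a circuit $c_x$ through $x$ in $P\cup o+x$, and a cocircuit $d_x$ through $x$ avoiding $P\cup(X-x)$. By (O1), $c_x\cap d_x$ meets $o$.

By (T), closing off in $\omega$ steps gives a countable set $E_0$ and a countable family $\mathcal F$ of cocircuits with these properties:

- $\mathcal F$ contains $b$ and all $d_x$.
- Any two elements of $o\cap E_0$ form the intersection of $o$ with a member of $\mathcal F$.
- Members of $\mathcal F$ meet $o$ and the $c_x$ only inside $E_0$.

Contract all elements outside $E_0$ that lie on $o$ or on some $c_x$, and delete the other elements outside $E_0$. Call the resulting countable minor $N$. The chosen circuits and cocircuits leave scrawls and coscrawls of $N$. Consequently $o'=o\cap E_0$ is a circuit of $N$. With $P_0=P\cap E_0$, the set $X$ is independent in $N/P_0$ and is spanned by $P_0\cup o'$.

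By Lemma 2.1 there is a base $P'$ of $(N/o')|(P_0\setminus o')$. For $z\in o'$, the set $P'\cup(o'-z)$ is a base of $N|(P'\cup o'\cup X)$, and it meets $b$ finitely. With respect to this base, $r(X,o'-z)=\infty$. This contradicts Lemma 3.1. ∎

## 4 Splitting along a cocircuit

In this section $M$ is a tame system with a fixed base $B$.

### 4.1 Separations of countable order

A pair $(S,R)$ of sets of columns and rows is *$\sigma$-finite* if $R$ is a countable union of sets $R_n$ with $r(S,R_n)<\infty$.

**Lemma 4.1.** *Let $(S,R)$ be $\sigma$-finite. Then there is a countable $R^0\subseteq R$ such that every column in $S$ with a neighbour in $R$ has one in $R^0$. Moreover, $S$ is a countable union of sets $S_n$ with $r(S_n,R)<\infty$. Thus $\sigma$-finiteness is self-dual.*

*Proof.* In each $R_n$ choose a finite subset of the same rank, and let $R^0$ be the union of these subsets. The first assertion follows from (R1).

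Fix $f\in R^0$, and put $S_f=S\cap b_f$. For finite $Z\subseteq R^0$, let $\bar Z$ be the set of rows in $R$ spanned by $Z$ in $M^*/(B^*\setminus S_f)$. By (R1), every row in $R$ lies in some $\bar Z$. Let $S_{f,Z}$ consist of the columns in $S_f$ whose neighbours in $R$ all lie in $\bar Z$. Then
$$r(S_{f,Z},R)=r(S_{f,Z},\bar Z)\le |Z|.$$

For $e\in S_f$, the rank $r(S_f,o_e\cap R)$ is finite by (1). Hence $o_e\cap R$ lies in a single $\bar Z$. So the countably many sets $S_{f,Z}$ cover all columns in $S$ that have a neighbour in $R$. The remaining columns form a set of rank $0$. ∎

Call a set $K\subseteq E$ *$\sigma$-finite* if both pairs $(B^*\cap K,\,B\setminus K)$ and $(B^*\setminus K,\,B\cap K)$ are. Singletons and components of $\Gamma$ are $\sigma$-finite. By Lemma 4.1, the $\sigma$-finite sets are closed under complements and finite intersections.

**Lemma 4.2.** *Every $\sigma$-finite set $K$ has countable order.*

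*Proof.* By Lemma 4.1, there is a countable $Y\subseteq E\setminus K$ such that $(B\setminus K)\cup Y$ spans $E\setminus K$ in $M$, and $(B^*\setminus K)\cup Y$ spans it in $M^*$. Obtain $M'$ by contracting the rows and deleting the columns outside $K\cup Y$. The first spanning property gives $M'.K=M.K$, and the second gives $M'|K=M|K$. The same argument applies to $E\setminus K$. ∎

The rest of this section proves the following.

**Proposition 4.3.** *For every row $f_0$ there is a partition of $E$ into $\sigma$-finite sets such that each class contains only countably many neighbours of $f_0$, and each circuit meets only finitely many classes.*

### 4.2 Large families

For $Y\subseteq E$, let $F(Y)$ consist of $Y$ and all rows adjacent to columns in $Y$. A family of finite subsets of $E$ is *large* if, for every countable $Y$, it has a member avoiding $F(Y)$.

**Lemma 4.4.** *For every large family $\mathcal A$ there is a countable set $Y$ with the following property. If $R$ is a finite set of rows avoiding $F(Y)$, then the members of $\mathcal A$ with no neighbour in $R$ form a large family.*

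*Proof.* Suppose not. For $\alpha<\omega_1$ we choose sets $R_\alpha,Y_\alpha,A_\alpha$ recursively. Let $Z_\alpha$ be the countable union of all sets chosen earlier. By assumption there are a finite set $R_\alpha$ of rows avoiding $F(Z_\alpha)$ and a countable $Y_\alpha\supseteq Z_\alpha$, such that every member of $\mathcal A$ avoiding $F(Y_\alpha)$ has a neighbour in $R_\alpha$. Let $A_\alpha$ be such a member. Then $A_\beta$ has a neighbour in $R_\alpha$ if and only if $\alpha\le\beta$.

Pass to uncountably many indices on which $|R_\alpha|$ and $|A_\alpha|$ are constant, and enumerate each of these sets. Colour $\alpha<\beta$ with a pair $(i,j)$ such that the $i$th element of $R_\alpha$ is adjacent to the $j$th element of $A_\beta$. By a theorem of Erdős and Rado [10], every finite colouring of the pairs from $\omega_1$ has a monochromatic set of order type $\omega+1$. Let $\alpha_0<\alpha_1<\dots<\alpha_\omega$ be one, with colour $(i,j)$.

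Let $g_n$ be the $i$th element of $R_{\alpha_{2n}}$, and let $e_n$ be the $j$th element of $A_{\alpha_{2n+1}}$. Then $e_n$ is adjacent to $g_m$ exactly when $m\le n$. All $e_n$ are adjacent to $g_0$, and all $g_n$ are adjacent to the $j$th element of $A_{\alpha_\omega}$. By (R2), this contradicts (1). ∎

**Corollary 4.5.** *Given large families $\mathcal A_1,\mathcal A_2,\dots$ and a countable set $Y$, there are disjoint sets $A_n\in\mathcal A_n$ that avoid $F(Y)$ and have no edges between them.*

*Proof.* At step $n$, enlarge $Y$ to include $A_1,\dots,A_{n-1}$ and the sets given by Lemma 4.4 for all the current families. Choose $A_n\in\mathcal A_n$ avoiding $F(Y)$. From each later family, discard the members with a neighbour in $A_n\cap B$. These families remain large. ∎

### 4.3 The part of the graph attached to a cocircuit

Fix the row $f_0$ and put $X=b_{f_0}-f_0$. A set $A\subseteq E$ is *rooted* if every component of $\Gamma[A]$ meets $X$. For countable $Y$, let $O(Y)$ be the union of the components of $\Gamma-F(Y)$ that meet $X$. Let $S(Y)$ be the set of columns in $O(Y)$. Both sets shrink as $Y$ grows. The definitions give
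$$\text{every edge leaving }O(Y)\text{ joins a column in }S(Y)\text{ to a row in }F(Y). \tag{2}$$

**Lemma 4.6.** *For every circuit $o$ there is a countable $Y$ such that $r(S(Y),F(o)\cap B)$ is finite.*

*Proof.* Suppose not, and put $R=F(o)\cap B$. We first find disjoint finite rooted sets $A_n$ that avoid $R+f_0$, have no edges between them, and satisfy $r(A_n\setminus B,R)\ge n$.

If some $O(Y)$ avoids $R$, apply Corollary 4.5 to the families of finite rooted subsets of $O(Y)$ with these ranks. Otherwise the $X$–$R$ paths form a large family. Corollary 4.5 then gives infinitely many disjoint ones with no edges between them. Remove their endvertices in $R$, and let each $A_n$ be the union of $n$ new paths. The rank bound follows from (R2).

Next we perform exchanges along one path in each $A_n$. Starting with $T_0=B\setminus R$, we construct independent sets $T_n$ such that $\operatorname{cl}(T_n)$ is the closure of $T_0$ together with $n$ columns.

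Given $T_{n-1}$, some column of $A_n$ lies outside its closure. Take a shortest path
$$Q_n=e_0g_1e_1\dots g_ke_k$$
in $\Gamma[A_n]$ from $X$ to such a column. This path is induced, and its only vertex in $X$ is $x_n:=e_0$. The columns $e_0,\dots,e_{k-1}$ lie in $\operatorname{cl}(T_{n-1})$.

For $j=1,\dots,k$ in turn, replace $g_j$ by $e_{j-1}$. Each replacement preserves independence and closure, because $b_{g_j}$ contains $e_{j-1}$ and meets the current set only in $g_j$. Then add $e_k$, and call the result $T_n$.

Let $T$ arise from $T_0$ by removing the rows and adding the columns of all the paths $Q_n$. For a row $g_j$ on such a path, $b_{g_j}$ meets $T\cup R$ exactly in $\{e_{j-1},e_j\}$. Hence
$$\text{a circuit in }T\cup R\text{ contains all or none of the columns of each }Q_n. \tag{3}$$
A circuit meets $X$ finitely. So by (3), a circuit in $T$ would lie in some $T_n$. Thus $T$ is independent.

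Put $X_0=\{x_1,x_2,\dots\}$ and $B'=(T\setminus X_0)\cup R$. By (3), $B'$ is independent. It spans the rows $g_k,\dots,g_1$ of each path in turn, so it is a base. Let $r'$ be its rank function. Since $T$ is independent, $r'(X_0,R)=\infty$. Choose an infinite $R'\subseteq R$ such that $r'(X_0,Z)=|Z|$ for all finite $Z\subseteq R'$.

We claim that there are an infinite $R''\subseteq R'$ and a circuit $o'$ such that $o'\cup(R\setminus R'')$ spans $R''$. There are three cases.

- If $R'\cap o$ is infinite, take this set and $o'=o$.
- If a column $z\in o$ has infinitely many neighbours in $R'$, take these and $o'=o_z$.
- Otherwise, note that each row in $R'\setminus o$ has at least one and only finitely many neighbours in $o$. So $\Gamma$ has an infinite induced matching between $R'$ and $o\setminus B$. Take its rows and $o'=o$.

Put $P=B'\setminus R''$. Then $P\cup o'$ spans $E$, and $P\cap b_{f_0}\subseteq\{f_0\}$. The set $X_0$ has infinite rank in $M/P$, and by (T) it includes no infinite circuit of $M/P$. So it has an infinite subset that is independent in $M/P$. This contradicts Lemma 3.2. ∎

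We now single out some well-behaved countable sets. Let $Z\subseteq E$ be finite, and put $R(Z)=F(Z)\cap B$. By Lemma 4.6 and subadditivity, $r(S(Y),R(Z))$ is finite for some countable $Y$. Let $k(Z)$ be its least value, attained at $Y_1$.

The finite rooted sets $A$ with $r(A\setminus B,R(Z))=k(Z)$ form a large family $\mathcal A(Z)$. Let $Y_2$ be the set given by Lemma 4.4 for this family, and put $h(Z)=Y_1\cup Y_2$. A countable set $Y$ is *closed* if it includes $h(Z)$ for every finite $Z\subseteq Y$. Every countable set lies in a closed one.

**Lemma 4.7.** *Let $Y$ be closed and let $Y'\supseteq Y$ be countable. Let $R_1\subseteq B\cap F(Y)$ and $R_2\subseteq B\setminus F(Y)$ be finite. Then some $S'\subseteq S(Y')$ has no neighbour in $R_2$ and satisfies $r(S',R_1)=r(S(Y),R_1)$.*

*Proof.* Choose a finite $Z\subseteq Y$ with $R_1\subseteq R(Z)$. Since $h(Z)\subseteq Y$, some $A\in\mathcal A(Z)$ avoids $F(Y')$ and has no neighbour in $R_2$. Put $S'=A\setminus B$. Then $S'\subseteq S(Y')\subseteq S(Y)$, and both $S'$ and $S(Y)$ have rank $k(Z)$ on $R(Z)$. Apply the dual of (R1). ∎

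**Lemma 4.8.** *For every circuit $o$, there are only finitely many sets $o\cap O(Y)$ with $Y$ closed.*

*Proof.* Put $R=F(o)\cap B$ and $M_1=M/(B\setminus R)$. The fundamental cocircuits of rows outside $R$ avoid $o$. So $o$ is skew to $B\setminus R$, and is a circuit of $M_1$.

By Lemma 4.6, choose a countable $Y^*$ for which $k=r(S(Y^*),R)$ is finite and as small as possible. Then $o\cap S(Y^*)$ is finite. By adding it to $Y^*$, we may assume that it is empty.

Let $N=(M_1/S(Y^*))|o$. Its ground set is a scrawl. It has no $k+2$ disjoint circuits. Indeed, a set $Z$ consisting of one element from each would have rank $k+1$ in $M_1/(o\setminus Z)$, but would be spanned there by $S(Y^*)$. Hence $N$ has only finitely many separators. It suffices to show that $o\cap O(Y)$ is one of them whenever $Y$ is closed.

Put $Y'=Y\cup Y^*$, $R_1=R\setminus O(Y)$ and $R_2=R\cap O(Y)$. Let $S'$ be the set of all columns in $S(Y')$ with no neighbour in $R_2$. By (R1), there is a finite $R_2'\subseteq R_2$ such that every column in $S(Y')$ with no neighbour in $R_2'$ belongs to $S'$.

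Apply Lemma 4.7 to $R_2'$ and each finite subset of $R_1\cap F(Y)$. Together with (2), this gives
$$r(S(Y),R_1)=r(S',R_1)\le k.$$
Thus $S'\cup R_2$ spans $S(Y)$ in $M_1$.

Now consider $M_2=M_1/S'$. Here $R_2$ spans all remaining elements of $O(Y)$. By (2), $R_1$ spans all remaining elements outside $O(Y)$. The sets $R_1$ and $R_2$ are skew in $M_2$, since the fundamental cocircuits of the rows in $R_2$ avoid $S'$. So $O(Y)\cap E(M_2)$ is a separator of $M_2$.

Finally, $S(Y')$ spans $S(Y^*)$ in $M_1$, by the minimality of $k$. Therefore $N=(M_1/S(Y'))|o$ is a minor of $M_2$, and $o\cap O(Y)$ is a separator of $N$. ∎

*Proof of Proposition 4.3.* Well-order the closed sets as $(Y_\xi)$. Let $K_\xi$ consist of the elements $a$ for which $\xi$ is least with $a\notin O(Y_\xi)$. Since every element lies in a closed set, the nonempty $K_\xi$ partition $E$. We have $K_\xi\cap X\subseteq Y_\xi$. By Lemma 4.8, each circuit meets only finitely many classes.

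It remains to prove that $K=K_\xi$ is $\sigma$-finite. First let a row $g\in K$ be adjacent to a column $e\notin K$. By (2), $e\in O(Y_\eta)$ for all $\eta<\xi$. Hence $e\in S(Y_\xi)$ and $g\in F(Y_\xi)$. The rows in $F(Y_\xi)$ are covered by the countably many sets $R(\{y\})$ with $y\in Y_\xi$, and $S(Y_\xi)$ has finite rank on each. Thus $(B^*\setminus K,B\cap K)$ is $\sigma$-finite.

Now let a column $e\in K$ be adjacent to a row $g\notin K$. By (2), $g\notin O(Y_\xi)$, so $g\in K_\eta$ for some $\eta<\xi$. As $e\in O(Y_\eta)$, we get $g\in F(Y_\eta)$. By Lemma 4.7, $g$ has a neighbour in $S(Y_\eta\cup Y_\xi)$. Hence $g\in F(Y_\xi)$ as well.

Each set $F(\{y\})$ is a circuit or a singleton, and so meets finitely many classes. The rows $g$ under consideration are therefore covered by countably many sets
$$R'=R(\{y\})\cap F(Y_\eta),\qquad y\in Y_\xi,\ \eta<\xi.$$
For each of these, Lemma 4.7 gives
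$$r(B^*\cap K,R')\le r(S(Y_\eta),R')=r(S(Y_\eta\cup Y_\xi),R')\le k(\{y\}).$$
Thus $(B^*\cap K,B\setminus K)$ is $\sigma$-finite too. ∎

## 5 Proof of the main result

In Theorem 1.3 the first statement implies the second. We prove the other two implications in turn. For bookkeeping, fix an enumeration $(d_n,i_n)_{n\ge1}$ of all pairs of positive integers such that $d_n\le n$.

### 5.1 From a base to a decomposition

Let $B$ be a base of $M$. For each $v\in E$, let $\mathcal K_v$ be the partition given by Proposition 4.3 if $v$ is a row, and by its dual if $v$ is a column. We may make $\{v\}$ a class of its own.

For each $K\in\mathcal K_v$, use Lemma 4.1 and its dual to choose a countable set $L(v,K)$ with two properties:

- It contains $v$ and all neighbours of $v$ in $K$.
- Every vertex in $K$ with a neighbour outside $K$ has a neighbour in $L(v,K)$.

We build a rooted tree whose nodes $t$ carry sets $A_t\subseteq E$. Each node other than the root also carries a nonempty countable *list*, enumerated by the positive integers with repetitions allowed.

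The root carries $E$. Its children carry the components of $\Gamma$, each with a list consisting of one of its vertices. These components are separators of $M$, so the root is finitary.

Let $t$ have depth $n\ge1$. If $A_t$ is a singleton, then $t$ is the leaf for that element. Otherwise let $v$ be the $i_n$th entry on the list at depth $d_n$ along the path from the root to $t$. For each $K\in\mathcal K_v$ meeting $A_t$, give $t$ a child with set $A_t\cap K$ and list $L(v,K)$. Then $t$ is finitary if $v$ is a row, and cofinitary if $v$ is a column.

All the sets $A_t$ are $\sigma$-finite. So all branches have countable order by Lemma 4.2.

It remains to show that every element $a$ reaches a leaf. Otherwise the nodes whose sets contain $a$ form a ray. Let $\Lambda$ be the union of the lists on this ray. Each member of $\Lambda$ is used at some node of the ray, so $a\notin\Lambda$. Since $\Lambda$ meets the component of $a$, there is a shortest path $v_0v_1\dots v_m=a$ in $\Gamma$ from $\Lambda$ to $a$.

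Let $K$ be the class of $\mathcal K_{v_0}$ containing $a$. Then $L(v_0,K)\subseteq\Lambda$. As $v_1\notin\Lambda$, we have $v_1\notin K$. Hence there is $j\ge2$ with $v_j\in K$ and $v_{j-1}\notin K$. Now $v_j$ has a neighbour in $\Lambda$, which gives a shorter path. This contradiction completes the construction, and proves Theorem 1.1. ∎

*Proof of Corollary 1.2.* We may assume that $E$ is uncountable. Starting at the root, move to a child with an uncountable set for as long as possible. All sets encountered have countable complements. If the walk were infinite, these complements would cover $E$, which is impossible. So the walk stops at a node all of whose branches are countable. These branches form the required partition. ∎

### 5.2 From a decomposition to bases of all minors

Now let $M$ be a tame system with a decomposition as in Theorem 1.3. We do not assume that it has a base. We may assume that $E$ is infinite, and root the tree at a node that is not a leaf. Let $A_t$ be the set of elements at leaves descending from $t$.

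A set is *$\mathcal C$-countable* if it is covered by a countable set and countably many circuits of $M$. Define *$\mathcal D$-countable* dually.

Call $K\subseteq E$ *narrow* if, for every minor $N$ of $M$ and every $S\subseteq K\cap E(N)$, there is a $\mathcal C$-countable $S_0\subseteq S$ such that
$$S\setminus S_0\text{ is skew to }E(N)\setminus K\text{ in }N/S_0.$$
This conclusion survives enlarging $S_0$ within $S$.

**Lemma 5.1.** *Sets of countable order are narrow in both $M$ and $M^*$. The intersection of two narrow sets is narrow, and so is the union of two disjoint narrow sets.*

*Proof.* Let $K$ have countable order, witnessed by a minor $M'$ on $K\,\dot\cup\,Y$. First take $N=M$ and $S\subseteq K$. By Lemma 2.1, $(M'/S)|Y$ has a base $Y_0$. For each $y\in Y\setminus Y_0$, choose a circuit of $M'$ through $y$ in $S\cup Y_0+y$. Let $S_0$ be the part of $S$ covered by these circuits.

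The following systems all have the same restriction to $S\setminus S_0$:
$$M/(S_0\cup(E\setminus K)),\quad M'/(S_0\cup Y),\quad M'/(S_0\cup Y_0),\quad M'/S_0,\quad M/S_0.$$
The first and last equalities hold by the choice of $M'$. The second holds because $S_0\cup Y_0$ spans $Y$, and the third because $Y_0$ is independent in $M'/S$. This is the required skewness.

For $N=M/P\backslash Q$, apply this to $S\cup(P\cap K)$ and then pass to the minor. Narrowness in $M^*$ follows because countable order is self-dual.

For $K_1\cap K_2$, take the union of the sets $S_0$ supplied by $K_1$ in $N$ and by $K_2$ in $N/(E(N)\setminus K_1)$. For a disjoint union, take the union of those supplied for $S\cap K_1$ and $S\cap K_2$. ∎

We first treat minors for which only one kind of node matters.

**Lemma 5.2.** *Every minor $N$ of $M$ whose ground set is $\mathcal D$-countable or $\mathcal C$-countable has a base.*

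*Proof.* By duality, assume that $E(N)$ is $\mathcal D$-countable. By (T), its $\mathcal C$-countable subsets are countable.

At a cofinitary node, only countably many children have sets meeting $E(N)$. Split these off one at a time. By Lemma 5.1, the intermediate sets and their complements are narrow. In this way we obtain successively finer partitions $\mathcal P_0=\{E(N)\},\mathcal P_1,\mathcal P_2,\dots$ of $E(N)$ such that:

- each class is the trace of a narrow set with narrow complement;
- each circuit of $N$ meets only finitely many classes of each $\mathcal P_n$;
- each element is eventually a class on its own.

Starting from $(\emptyset,\emptyset)$, we construct increasing partial bases $(I_n,J_n)$ of $N$ such that for every $A\in\mathcal P_n$:

**(a)** $A\cap I_n$ is countable;

**(b)** $A\setminus I_n$ is a separator of $N/I_n$;

**(c)** if $n\ge1$ and $A$ is a singleton, then $I_n$ spans $A$.

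*Construction of $I_n$.* Write $J=J_{n-1}$. For each $A\in\mathcal P_n$, choose a countable $S_A$ with $A\cap I_{n-1}\subseteq S_A\subseteq A\setminus J$ such that $U_A=A\setminus(J\cup S_A)$ is skew to $E(N)\setminus A$ in $N/S_A$. For singletons take $S_A=A\setminus J$.

Well-order the classes. For each $A$, add to $I_{n-1}$ a base of $S_A\setminus I_{n-1}$ in the system obtained by contracting $I_{n-1}$ and all earlier sets $S_{A'}$. Such a base exists by Lemma 2.1. The resulting set $I_n$ spans $S=\bigcup_A S_A$. It is independent, since a circuit in it would have a last class in which it contains a new element. Condition (a) holds because $A\cap I_n\subseteq S_A$.

Let $e\in A\cap J$. Since $J$ is coindependent, $N/S$ has a circuit through $e$ in $\bigcup_{A'}U_{A'}+e$. By skewness, this circuit avoids $U_{A'}$ for all $A'\ne A$. So $U_A$ spans $A\setminus S$ in $N/S$. This gives (c), and shows that $A\setminus S$ is a separator of $N/S$. The elements of $S\setminus I_n$ are loops of $N/I_n$, so (b) follows.

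Next apply the narrowness of the complement of $A$ to the independent set $I_n\setminus A$. Add $A\cap I_n$ to the countable set obtained. This gives a countable set $\partial_nA\subseteq I_n$ such that
$$\text{no circuit of }N\text{ in }I_n\cup A\text{ meets }I_n\setminus\partial_nA. \tag{4}$$
Fix an enumeration of $\partial_nA$.

*Construction of $J_n$.* Put $d=d_n$. For each $A\in\mathcal P_d$, let $f_A$ be the $i_n$th element of $\partial_dA$, if there is one. In
$$N_A=N|((I_d\cup A)\setminus J_{n-1}),$$
choose a cocircuit $b_A$ through $f_A$ avoiding $I_n-f_A$. Obtain $J_n$ by adding all the sets $b_A-f_A$ to $J_{n-1}$.

We have $b_A-f_A\subseteq A\setminus I_n$. This set is spanned by the rest of $E(N_A)$, which avoids $J_n$. So $J_n$ is coindependent and disjoint from $I_n$.

Let $I=\bigcup_n I_n$. By (c), it spans $N$. For $d\ge1$ and $A\in\mathcal P_d$, no circuit in $I_d\cup(I\cap A)$ meets $I_d$. Indeed, the chosen cocircuits exclude the elements of $\partial_dA$, and (4) excludes the others.

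Suppose that $I$ includes a circuit $o$, and choose $d$ such that $o$ meets $I_d$. The nonempty scrawl $o\setminus I_d$ of $N/I_d$ includes a circuit of $N/I_d$. By (b), that circuit lies in one class $A\in\mathcal P_d$. It extends to a circuit of $N$ in $I_d\cup(o\cap A)$. This extension avoids $I_d$, so it is a proper subset of $o$, a contradiction. Hence $I$ is a base. ∎

A partial base $(I,J)$ of $N$ *seals* a set $A\subseteq E(N)$ if $A\setminus(I\cup J)$ is a separator of $N/(I\cap A)\backslash(J\cap A)$. Informally, the choices still to be made inside $A$ have no effect outside it. This notion is self-dual.

**Lemma 5.3.** *Let $t$ be a node that is not a leaf, and let $N$ be a minor of $M$ with $E(N)\subseteq A_t$. Let $\mathcal P$ be the partition of $E(N)$ given by the children of $t$. Every partial base $(I,J)$ of $N$ extends to a partial base $(I',J')$ sealing all classes of $\mathcal P$.*

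*Moreover, for each $A\in\mathcal P$, the minor $N/P\backslash Q$ is the same for all partitions $(P,Q)$ of $E(N)\setminus A$ with $I'\setminus A\subseteq P$ and $J'\setminus A\subseteq Q$. The pair $(I'\cap A,J'\cap A)$ is a partial base of this minor.*

*Proof.* By duality, assume that $t$ is finitary. Well-order $\mathcal P$. For a class $A$, put
$$S=A\setminus J,\qquad W=(I\setminus A)\cup\bigcup_{A'<A}(A'\setminus J).$$

By narrowness, choose a $\mathcal C$-countable $S_0\subseteq S$ with $S\setminus S_0$ skew to $E(N)\setminus A$ in $N/S_0$. By Lemma 5.2, $S_0\setminus I$ has a base in $N/(W\cup I)$. Let $I_A$ be the union of this base with $I\cap A$. Since $I_A\cup W$ spans $S_0$,
$$S\setminus I_A\text{ is skew to }E(N)\setminus(A\cup W)\text{ in }N/(I_A\cup W). \tag{5}$$

Let $N'=(N/I_A)|(W\cup(S\setminus I_A))$. By narrowness in the dual, there is a $\mathcal D$-countable $Z\subseteq S\setminus I_A$ such that $S\setminus(I_A\cup Z)$ is a separator of $N'\backslash Z$. By Lemma 5.2, $(N')^*|Z$ has a base $J_A$.

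The elements of $Z\setminus J_A$ are coloops of $N'\backslash J_A$. So $S\setminus(I_A\cup J_A)$ is skew to $W$ in $N/I_A$. Together with (5), this shows that it is skew to all of $E(N)\setminus A$ in $N/I_A$.

Put $I'=\bigcup_A I_A$ and $J'=J\cup\bigcup_A J_A$. A circuit in $I'$ would have a last class $A$ in which it contains an element outside $I$, contrary to the choice of $I_A$. So $I'$ is independent. Each $J_A$ is spanned by the corresponding set $W\cup(S\setminus J_A)$. By transfinite induction, $E(N)\setminus J'$ therefore spans $E(N)\setminus J$, and so $J'$ is coindependent. We have shown that $(I',J')$ seals every class.

For the second assertion, suppose that $e\in A$ is spanned by $P\cup Y$, where $Y\subseteq A$. A circuit witnessing this meets only finitely many other classes $A'$. Since these are sealed, we may discard the sets $(P\cap A')\setminus I'$ one at a time while still spanning $e$. Thus $(I'\setminus A)\cup Y$ spans $e$. So the minor does not depend on $(P,Q)$.

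Taking $P$ as small as possible shows that $I'\cap A$ is independent in this minor. Taking $Q$ as small as possible shows that $J'\cap A$ is coindependent in it. ∎

*Completion of the proof of Theorem 1.3.* Let $N$ be any minor of $M$. We assign to each node $t$ a minor $N_t$ on $A_t\cap E(N)$ and a partial base of $N_t$. The root receives $N$ and $(\emptyset,\emptyset)$. At each node that is not a leaf, apply Lemma 5.3, and give its children the minors and partial bases supplied by that lemma.

Let $s$ consist of those $e\in E(N)$ that are not loops of the one-element minor at their leaf. An element put into some $I'$ stays in the first set of the partial bases all the way to its leaf, so it belongs to $s$. Dually, an element put into some $J'$ does not belong to $s$.

The second assertion of Lemma 5.3 now gives, by induction on the depth of $t$,
$$N_t=\bigl(N/(s\setminus A_t)\bigr)\,\big|\,(A_t\cap E(N)).$$
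At the leaf of $e$, this says that $e\in s$ if and only if $e\notin\operatorname{cl}_N(s-e)$. Hence $s$ is a base of $N$.

Every minor of $M$ therefore has a base, and $M$ is a matroid. ∎

## 6 Example showing that tameness is necessary

Let $M$ be the direct sum of $\aleph_1$ parallel pairs. We use two operations from [5]. The bases of $M^+$ arise by adding one element to a base of $M$, and those of $M^-$ arise by removing one.

Put $N=(M^+)^-$. Its bases are the transversals of the pairs, together with the sets that include one pair, avoid another, and meet all remaining pairs once. The complement of a base is a base, so $N^*=N$.

Let $o$ consist of a transversal and one further element. Removing any element of $o$ leaves a base. Thus $o$ is an uncountable set that is both a circuit and a cocircuit of $N$.

Suppose that $N$ had a tree-decomposition, of any adhesion, in which every node is finitary or cofinitary. At every node, only finitely many branches would meet $o$. The subtree spanned by the leaves of the elements of $o$ would then be locally finite, and hence countable. This is impossible, so Theorem 1.1 does not extend to all matroids.
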